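\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\herm}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\Sh}{Sh}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newenvironment{startofproof}{\par\medskip\noindent\textit{Start of Proof.}\ }{\par\medskip}

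\title{$^*$-Orderable groups and Hopf $^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the complex group algebra of a group $G$ admits a $^*$-ordering with zero support if and only if $G$ has a central series, of arbitrary order type, with torsion-free factors. This solves a problem of Cimpri\v{c}, Kochetov and Marshall. More generally, we determine all $^*$-orderable pointed Hopf $^*$-algebras, in particular all cocommutative ones, and all compact quantum groups whose Hopf $^*$-algebra is $^*$-orderable. No finiteness assumptions are needed. The orderings are pulled back from a commutative shuffle algebra by taking leading terms of iterated coproducts.
\end{abstract}

\tableofcontents

\section{Introduction}

It is a classical observation that for every group $G$ the following are equivalent:
\begin{enumerate}
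  \item The real group algebra $\RR G$ can be made into a totally ordered domain.
  \item $G$ is orderable, i.e.\ it carries a total order that is invariant under left and right multiplication.
\end{enumerate}
In representation theory, however, positivity refers to the complex group algebra $\CC G$ with the involution $g^* = g^{-1}$. Here only hermitian elements can be compared, and the positive ones should be closed under $a \mapsto bab^*$ and under the Jordan product. The resulting notion of a \emph{$^*$-ordering} was developed for skew fields by Holland \cite{holland} and for general rings by Marshall \cite{marshall}, see also \cite{craven.smith}. A domain that has a $^*$-ordering with zero support is called \emph{$^*$-orderable}.

Cimpri\v{c}, Kochetov and Marshall \cite{ckm} studied which cocommutative Hopf algebras are $^*$-orderable. These are the smash products $U(L) \mathbin{\#} \CC G$ of an enveloping algebra and a group algebra. For finite-dimensional $L$ they reduced the question to the case of $\CC G$, and for $\CC G$ they proved the implications
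\begin{equation} \label{eq:ckm}
  G \text{ residually torsion-free nilpotent}
  \implies
  \CC G \text{ $^*$-orderable}
  \implies
  G \text{ orderable.}
\end{equation}
They left open the problem of characterizing the groups in the middle. Klep and Moravec \cite{klep.moravec} showed that these groups form a quasivariety. Klep \cite{klep} proved that the natural valuation of a $^*$-ordered complex algebra has a commutative associated graded ring, and applied this to the $^*$-orderability of quantum groups. To our knowledge the characterization problem has remained open. We solve it in Corollary~\ref{corollary:groups}:

The group algebra $\CC G$ is $^*$-orderable if and only if $G$ has a central series, of arbitrary order type, with torsion-free factors. Equivalently, $N/[G,N]$ is infinite whenever $N \neq \{1\}$ is the normal closure of a finite subset of $G$.

These are the groups known as centrally orderable \cite{kokorin.kopytov}. The result is a special case of our main Theorem~\ref{theorem}, which characterizes $^*$-orderability for all pointed Hopf $^*$-algebras and for the Hopf $^*$-algebras of all compact quantum groups. In particular, it settles the cocommutative case for Lie algebras of any dimension and for every Hopf $^*$-structure. For Hopf $^*$-algebras that are neither pointed nor compact we obtain only a sufficient condition, Proposition~\ref{proposition:construction}.

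The main task is to construct orderings. It cannot be done by approximation with nilpotent groups: in Section~\ref{sec:examples:solvable} we give a solvable group with $^*$-orderable group algebra that lies outside the quasivariety generated by all torsion-free nilpotent groups. Instead we start with a filtration of the augmentation ideal for which the associated graded multiplication is zero. Such a filtration is far from being a valuation. But if it is applied to all iterated coproducts of an element at once, then the leading terms multiply by the shuffle product, which is commutative and has no zero divisors in characteristic zero.

Two ingredients of this argument are classical. That iterated coproducts turn products into quasi-shuffle products is familiar from the theory of cofree Hopf algebras \cite{hoffman, newman.radford}. The passage from finite sets to series of arbitrary order type is Mal'cev's method of local theorems, see \cite{hickin.phillips} for central series. We also mention that the vanishing of the intersection of the powers of the augmentation ideal of a compact quantum group, which implies our condition, is studied as a form of connectedness in \cite{ffs}.

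Section~\ref{sec:preliminaries} collects the definitions and the results that we quote. In Section~\ref{sec:theorem} we state and prove Theorem~\ref{theorem} and derive its corollaries. Section~\ref{sec:examples} contains examples.

\section{Notation and preliminaries} \label{sec:preliminaries}

Algebras are complex, associative and unital, and ideals are two-sided. In a group we write $[g,h] \coloneqq ghg^{-1}h^{-1}$. The letter $\Gamma$ stands for a totally ordered abelian group.

\subsection{\texorpdfstring{$^*$-Orderings}{*-Orderings} and their valuations}

A \emph{$^*$-algebra} is an algebra $A$ with an antilinear involution such that $(ab)^* = b^*a^*$. We write $A_\herm$ for the set of its hermitian elements.

\begin{definition}
  A $^*$-algebra $A$ is \emph{$^*$-orderable} if it is a domain and there is a subset $P \subseteq A_\herm$ with
  \begin{equation*}
    1 \in P, \qquad P + P \subseteq P, \qquad P \cup -P = A_\herm, \qquad P \cap -P = \{0\},
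  \end{equation*}
  such that $cac^* \in P$ and $ab+ba \in P$ for all $a,b \in P$ and $c \in A$. We call $P$ a \emph{$^*$-ordering} (with zero support) and write $a \le b$ for $b-a \in P$.
\end{definition}

A \emph{weight function} on a complex vector space $M$ is a map $\nu \colon M \to \Gamma \cup \{\infty\}$ such that $\nu(x) = \infty$ if and only if $x=0$, and $\nu(\lambda x + \mu y) \ge \min\{\nu(x),\nu(y)\}$ for all $\lambda,\mu \in \CC$ and $x,y \in M$. A \emph{valuation} on an algebra is a weight function $v$ with $v(ab) = v(a)+v(b)$.

\begin{theorem}[Marshall \cite{marshall}, Klep \cite{klep}] \label{theorem:natural}
  For every $^*$-ordering of a $^*$-algebra $A$ there is a valuation $v$ on $A$, the \emph{natural valuation}, such that for all non-zero $a,b \in A$:
  \begin{gather}
    v(a) \ge v(b) \iff aa^* \le n\,bb^* \text{ for some } n \in \NN, \label{eq:natural:order} \\
    v(a^*) = v(a), \label{eq:natural:star} \\
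    v(ab-ba) > v(a)+v(b). \label{eq:natural:commutator}
  \end{gather}
\end{theorem}

In these references $v$ takes its values in an ordered cancellative semigroup. It is commutative by \eqref{eq:natural:commutator}, and we have embedded it in its group of differences.

\begin{lemma} \label{lemma:residue}
  Let $v$ be the natural valuation of a $^*$-ordering of $A$. For every $a \in A$ with $v(a) \ge 0$ there is a unique $\chi(a) \in \CC$ with $v(a - \chi(a)) > 0$. The map $\chi$ is a character of the subalgebra $\{a \in A \mid v(a) \ge 0\}$.
\end{lemma}
\begin{proof}
  Only the existence needs a proof, and by \eqref{eq:natural:star} we can assume that $a$ is hermitian. Then $\pm 2a \le 1+a^2 \le n$ for some $n \in \NN$, so $\lambda \coloneqq \sup\{r \in \RR \mid r \le a\}$ is finite. The element $y \coloneqq a-\lambda$ fulfils $t \pm y \ge 0$, and hence $t^2 - y^2 \ge 0$, for all real $t>0$. So there is no $n \in \NN$ with $1 \le ny^2$, and $v(y)>0$ by \eqref{eq:natural:order}.
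\end{proof}

\subsection{Hopf \texorpdfstring{$^*$-algebras}{*-algebras}}

Our reference is \cite{montgomery}. A \emph{$^*$-bialgebra} is a bialgebra $H$ that is a $^*$-algebra in such a way that the coproduct $\Delta$ and the counit $\varepsilon$ are $^*$-homomorphisms. It is a \emph{Hopf $^*$-algebra} if it has an antipode $S$. We write $I \coloneqq \ker \varepsilon$ for the augmentation ideal and $\Delta^{(k)} \colon H \to H^{\otimes k}$ for the iterated coproduct, with $\Delta^{(0)} = \varepsilon$ and $\Delta^{(1)} = \id$. Every element of $H$ lies in a finite-dimensional subcoalgebra.

A Hopf $^*$-algebra is \emph{compact} if it is spanned by the entries of unitary matrices $(u_{ij})$ with $\Delta(u_{ij}) = \sum_k u_{ik} \otimes u_{kj}$. These are the Hopf $^*$-algebras of compact quantum groups \cite{dijkhuizen.koornwinder}. It is \emph{pointed} if all its simple subcoalgebras are one-dimensional. The non-zero elements $g$ with $\Delta(g) = g \otimes g$ form the group $G$ of \emph{grouplike} elements. For $g \in G$ we set
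\begin{equation}
  \Prim_g \coloneqq \{ x \in H \mid \Delta(x) = x \otimes 1 + g \otimes x \}.
\end{equation}
Conjugation by $s \in G$ maps $\Prim_g$ to $\Prim_{sgs^{-1}}$. So the centralizer $C_G(g)$ acts on $\Prim_g$, and it fixes $1-g \in \Prim_g$. The group algebra $\CC G$ with $g^* = g^{-1}$ is both compact and pointed.

\subsection{Central series and Nakayama modules}

A \emph{series} in a group $G$ is a set of normal subgroups that is totally ordered by inclusion, contains $\{1\}$ and $G$, and is closed under unions and intersections. Every $g \neq 1$ determines a \emph{jump} $K' \subset K$, where $K$ is the smallest member containing $g$ and $K'$ is the largest member not containing $g$.

\begin{definition}
  A series in $G$ is a \emph{torsion-free central series} if, for every jump $K' \subset K$, we have $[G,K] \subseteq K'$ and the group $K/K'$ is torsion-free.
\end{definition}

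The linear counterpart of this notion is most conveniently given in a local form.

\begin{definition}
  Let $\Lambda$ be an algebra with a distinguished character, and let $\aug$ be the kernel of this character. A $\Lambda$-module is \emph{Nakayama} if $\aug U \neq U$ for every finitely generated submodule $U \neq \{0\}$.
\end{definition}

For modules over a group we use the trivial character. Then $\aug U \neq U$ means that $U$ has a non-zero invariant linear functional. A bialgebra $H$ is called \emph{Nakayama} if it is Nakayama as a module over $H \otimes H^{\mathrm{op}}$ with the character $\varepsilon \otimes \varepsilon$, i.e.\ if
\begin{equation} \label{eq:nakayama}
  IJ + JI \neq J \qquad \text{for every finitely generated ideal } J \neq \{0\}.
\end{equation}
We will often use the following immediate observation: a module is Nakayama as soon as each of its non-zero finitely generated submodules admits a non-zero homomorphism to some Nakayama module.

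\section{The characterization of \texorpdfstring{$^*$-orderability}{*-orderability}} \label{sec:theorem}

Our main result is the following.

\begin{theorem} \label{theorem}
  Let $H$ be a Hopf $^*$-algebra and $G$ its group of grouplike elements.
  \begin{enumerate}
    \item \label{item:compact} If $H$ is compact, then $H$ is $^*$-orderable if and only if it fulfils \eqref{eq:nakayama}.
    \item \label{item:pointed} If $H$ is pointed, then $H$ is $^*$-orderable if and only if $G$ has a torsion-free central series and $\Prim_g$ is a Nakayama $C_G(g)$-module for every $g \in G$.
  \end{enumerate}
\end{theorem}

\begin{startofproof}
  Assume that $H$ is $^*$-orderable and let $v$ be a natural valuation. For $s \in G$ and $x \neq 0$, inequality \eqref{eq:natural:commutator} gives
  \begin{equation} \label{eq:conjugation}
    v(sxs^{-1} - x) = v(sx-xs) - v(s) > v(x).
  \end{equation}
  If $H$ is compact, then $v \ge 0$ on $H$, because the entries of a unitary matrix fulfil $u_{ij}u_{ij}^* \le 1$. So Lemma~\ref{lemma:residue} provides a character $\chi$ of $H$. The map $\tau \coloneqq (\chi \otimes \id) \circ \Delta$ is an algebra automorphism of $H$ with inverse $((\chi \circ S) \otimes \id) \circ \Delta$, and $\varepsilon \circ \tau = \chi$. Therefore $v' \coloneqq v \circ \tau^{-1}$ is a valuation with
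  \begin{equation} \label{eq:centered}
    v' \ge 0 \text{ on } H \qquad\text{and}\qquad v' > 0 \text{ on } I.
  \end{equation}
\end{startofproof}

In Section~\ref{sec:weights} we relate such inequalities to central series and to the Nakayama property. The orderings are constructed in Sections~\ref{sec:shuffle} and~\ref{sec:coproducts}. Sections~\ref{sec:groups} and~\ref{sec:coradical} show that this construction applies in the pointed case, and the proof is completed in Section~\ref{sec:completion}.

\subsection{Weight functions and level functions} \label{sec:weights}

\begin{lemma} \label{lemma:weights}
  For a $\Lambda$-module $M$ the following are equivalent:
  \begin{enumerate}
    \item \label{item:weights:nakayama} $M$ is Nakayama.
    \item \label{item:weights:strong} There is a weight function $\nu$ on $M$ with $\nu(x) > 0$ and $\nu(ax) \ge 3\nu(x)$ for all $x \in M$, $a \in \aug$.
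    \item \label{item:weights:weak} There is a weight function $\nu$ on $M$ with $\nu(ax) > \nu(x)$ for all $x \in M \setminus \{0\}$, $a \in \aug$.
  \end{enumerate}
  If $M = H$ is a Nakayama $^*$-bialgebra, then in (\ref{item:weights:strong}) one can achieve $\nu(x^*) = \nu(x)$.
\end{lemma}
\begin{proof}
  Clearly (\ref{item:weights:strong}) implies (\ref{item:weights:weak}). Assume (\ref{item:weights:weak}), let $U$ be generated by non-zero elements $x_1,\dots,x_m$, and set $\gamma \coloneqq \min_j \nu(x_j)$. Every element of $\aug U = \sum_j \aug x_j$ has weight greater than $\gamma$, so $\aug U \neq U$.

  Now assume (\ref{item:weights:nakayama}). For a finite set $F \subseteq M \setminus \{0\}$ define submodules recursively by
  \begin{equation*}
    M_0 \coloneqq M, \qquad U_j \coloneqq \sum\nolimits_{x \in F \cap M_j} \Lambda x, \qquad M_{j+1} \coloneqq \aug U_j .
  \end{equation*}
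  Then $M_{j+1} \subseteq U_j \subseteq M_j$. If $F \cap M_j$ is not empty, then $M_{j+1} \neq U_j$, so $F \cap M_{j+1}$ is strictly smaller than $F \cap M_j$. Hence $M_j = \{0\}$ for large $j$, and we obtain a weight function $\nu_F$ by setting $\nu_F(x) \coloneqq 3^j$ for $x \in M_j \setminus M_{j+1}$. By construction $\nu_F(ax) \ge 3\nu_F(x)$ for all $x \in F$ and $a \in \aug$.

  Choose an ultrafilter on the set of all such $F$ that contains $\{F \mid x \in F\}$ for every $x \neq 0$. Let $\Gamma$ be the corresponding ultrapower of $\ZZ$, and let $\nu(x) \in \Gamma$ be the class of $(\nu_F(x))_F$. Then $\nu$ fulfils (\ref{item:weights:strong}). For a $^*$-bialgebra we use only sets $F$ that are stable under the involution. Then so are all $M_j$.
\end{proof}

In particular, the Nakayama property is preserved under restriction of scalars along algebra homomorphisms that respect the characters.

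A \emph{level function} on a group $G$ is a map $w$ from $G$ to a totally ordered set with largest element $\infty$ such that $w(g) = \infty$ if and only if $g=1$, and
\begin{equation} \label{eq:level}
  w(gh^{-1}) \ge \min\{w(g),w(h)\}, \qquad w(g^n) = w(g), \qquad w([g,h]) > w(g) \text{ if } g \neq 1
\end{equation}
for all $g,h \in G$ and all integers $n \ge 1$.

\begin{lemma} \label{lemma:levels}
  For a group $G$ the following are equivalent:
  \begin{enumerate}
    \item \label{item:levels:series} $G$ has a torsion-free central series.
    \item \label{item:levels:local} $N/[G,N]$ is infinite whenever $N \neq \{1\}$ is the normal closure of a finite subset of $G$.
    \item \label{item:levels:function} $G$ has a level function.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Assume (\ref{item:levels:series}), let $N$ be the normal closure of $g_1,\dots,g_m \neq 1$, and let $K' \subset K$ be the largest of their jumps. Then $N/[G,N]$ maps onto a non-trivial subgroup of the torsion-free group $K/K'$. This proves (\ref{item:levels:local}).

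  Assume (\ref{item:levels:local}) and let $F \subseteq G \setminus \{1\}$ be finite. Set $N_0 \coloneqq G$, let $U_j$ be the normal closure of $F \cap N_j$, and let $N_{j+1} \subseteq U_j$ be the preimage of the torsion subgroup of $U_j/[G,U_j]$. These subgroups are normal in $G$. The abelian group $U_j/[G,U_j]$ is generated by the finite set $F \cap N_j$. If this set is not empty, then one of its elements has infinite order there, and so lies outside $N_{j+1}$. Hence $N_j = \{1\}$ for large $j$. Set $w_F(g) \coloneqq j$ for $g \in N_j \setminus N_{j+1}$. This function fulfils the first condition in \eqref{eq:level} everywhere and the other two for $g \in F$. An ultrapower as in the previous proof yields (\ref{item:levels:function}).

  Finally, let $w$ be a level function. The sets $w^{-1}(\Theta)$, with $\Theta$ non-empty and upward closed, are normal subgroups and form a series. Its jumps are $\{w > \gamma\} \subset \{w \ge \gamma\}$ with $\gamma \in w(G \setminus \{1\})$. They are central and torsion-free by \eqref{eq:level}.
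\end{proof}

\begin{proposition} \label{proposition:units}
  Let $G$ be a group of units of a $^*$-orderable $^*$-algebra. Then there is a homomorphism $\chi \colon G \to \CC^\times$ such that the group $\tilde G \coloneqq \{\chi(g)^{-1} g \mid g \in G\}$ has a torsion-free central series.
\end{proposition}
\begin{proof}
  Let $v$ be a natural valuation. For units $g,h$ we have
  \begin{equation} \label{eq:groupcommutator}
    [g,h] - 1 = (gh-hg)\,g^{-1}h^{-1} = \bigl((g-1)h - h(g-1)\bigr)\,g^{-1}h^{-1},
  \end{equation}
  so $v([g,h]-1) > 0$ by \eqref{eq:natural:commutator}. Thus the homomorphism $\chi$ that Lemma~\ref{lemma:residue} defines on $\{g \in G \mid v(g)=0\}$ is trivial on $[G,G]$. As $\CC^\times$ is divisible, it extends to $G$. Every $u \in \tilde G$ with $v(u)=0$ then fulfils $v(u-1)>0$.

  Set $w(u) \coloneqq v(u-1)$ for these $u$, and $w(u) \coloneqq 0$ for all other $u \in \tilde G$. We check \eqref{eq:level}. The first condition follows from $gh^{-1}-1 = ((g-1)-(h-1))h^{-1}$. If $v(u) \neq 0$, then the other two hold because $v(u^n) \neq 0$ and $w([u,h]) > 0$. If $v(u)=0$ and $u \neq 1$, then $v(1+u+\dots+u^{n-1} - n) > 0$ gives $w(u^n)=w(u)$, and the last expression in \eqref{eq:groupcommutator} together with \eqref{eq:natural:commutator} gives $w([u,h]) > w(u)$. Now Lemma~\ref{lemma:levels} applies.
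\end{proof}

\subsection{The shuffle algebra} \label{sec:shuffle}

For a real or complex vector space $E$, the \emph{shuffle algebra} $\Sh(E)$ is the space $\bigoplus_{k \ge 0} E^{\otimes k}$ with the following commutative and associative product: $(x_1 \otimes \dots \otimes x_k) \shuffle (y_1 \otimes \dots \otimes y_\ell)$ is the sum of the $\binom{k+\ell}{k}$ tensors that arise by interleaving the two sequences of factors while keeping the order within each. We recall the standard leading word argument.

\begin{lemma} \label{lemma:shuffle}
  For a real vector space $E$, the algebra $\Sh(E)$ can be made into a totally ordered domain.
\end{lemma}
\begin{proof}
  Choose a totally ordered basis of $E$. The words in this basis form a basis of $\Sh(E)$, which we order first by length and then lexicographically. Call a non-zero element positive if the coefficient of its largest word is positive. Sums of positive elements are positive.

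  For words $p,q$ the product $p \shuffle q$ has non-negative coefficients. Let $m(p,q)$ be its largest word. If $p' < p$, then $m(p',q) < m(p,q)$. This is clear if $p'$ is shorter than $p$. Otherwise, replacing $p'$ by $p$ in an interleaving that produces $m(p',q)$ gives a strictly larger word. The same holds in the second argument. So if two positive elements have the largest words $p$ and $q$, then their product has the largest word $m(p,q)$, with a positive coefficient.
\end{proof}

If $E$ is a complex vector space with an antilinear involution, then $\Sh(E)$ with the factorwise involution is a commutative $^*$-algebra with hermitian part $\Sh(E_\herm)$. We order $\Sh(E_\herm)$ as in Lemma~\ref{lemma:shuffle}. Every $z = x+\mathrm{i}y \neq 0$ with hermitian $x,y$ then fulfils $z \shuffle z^* = x \shuffle x + y \shuffle y > 0$. In particular, $\Sh(E)$ is a domain.

\subsection{Valuations from iterated coproducts} \label{sec:coproducts}

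Throughout this subsection $H$ is a Nakayama $^*$-bialgebra. We fix a $^*$-invariant weight function $\nu$ on $H$ as in Lemma~\ref{lemma:weights}~(\ref{item:weights:strong}). Its values are strictly positive, and
\begin{equation} \label{eq:squarezero}
  \nu(xy) \ge 3\max\{\nu(x),\nu(y)\} > \nu(x) + \nu(y) \qquad\text{for all } x,y \in I \setminus \{0\}.
\end{equation}
Consider the graded vector space
\begin{equation*}
  E \coloneqq \bigoplus\nolimits_{\gamma > 0} \{x \in I \mid \nu(x) \ge \gamma\} \big/ \{x \in I \mid \nu(x) > \gamma\}
\end{equation*}
with the induced involution, and write $[x] \in E$ for the class of $x \in I \setminus \{0\}$ in degree $\nu(x)$. We grade $\Sh(E)$ by the sum of the degrees of the tensor factors.

Every finite-dimensional subspace $W \subseteq I$ has a basis $e_1,\dots,e_m$ for which $[e_1],\dots,[e_m]$ are linearly independent. For a non-zero tensor $t = \sum c_{i_1 \dots i_k} e_{i_1} \otimes \dots \otimes e_{i_k} \in W^{\otimes k}$ let $\nu(t)$ be the least value of $\nu(e_{i_1}) + \dots + \nu(e_{i_k})$ among the non-zero terms, and let $[t] \in E^{\otimes k}$ be the sum of $c_{i_1 \dots i_k} [e_{i_1}] \otimes \dots \otimes [e_{i_k}]$ over the terms attaining it. Neither depends on the choice of $W$ or of the basis: every $x \in W \setminus\{0\}$ is a combination of those $e_i$ with $\nu(e_i) \ge \nu(x)$, and the terms with equality add up to $[x]$. So we have a weight function $\nu$ on each $I^{\otimes k}$, and $[t] \neq 0$ for $t \neq 0$. On $I^{\otimes 0} = \CC$ this means $\nu(t)=0$ and $[t]=t$ for $t \neq 0$.

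\begin{definition}
  Let $\pi \colon H \to I$ be the projection $a \mapsto a - \varepsilon(a)1$. For $k \ge 0$ we define
  \begin{equation}
    \delta_k \coloneqq \pi^{\otimes k} \circ \Delta^{(k)} \colon H \to I^{\otimes k}.
  \end{equation}
\end{definition}

\begin{lemma} \label{lemma:minimum}
  For $a \in H \setminus \{0\}$ the minimum $v(a) \coloneqq \min_{k \ge 0} \nu(\delta_k(a))$ exists in $\Gamma$, and it is attained for only finitely many $k$.
\end{lemma}
\begin{proof}
  As $a = \delta_0(a)1 + \delta_1(a)$, not all $\delta_k(a)$ vanish. Choose a finite-dimensional subcoalgebra $C$ containing $a$, and a basis $e_1,\dots,e_m$ of $W \coloneqq \pi(C)$ as above. Then $\delta_k(a) \in W^{\otimes k}$ for all $k$. If $\delta_k(a) \neq 0$, then
  \begin{equation*}
    \nu(\delta_k(a)) = \sum\nolimits_{i=1}^m n_i(k)\, \nu(e_i)
  \end{equation*}
  with integers $n_i(k) \ge 0$ whose sum is $k$. If the claim were false, then there would be $k_1 < k_2 < \dots$ along which these values are finite and non-increasing. By Dickson's lemma there are $r<s$ with $n_i(k_r) \le n_i(k_s)$ for all $i$. One of these inequalities is strict because $k_r < k_s$, and all $\nu(e_i)$ are positive. This is a contradiction.
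\end{proof}

We can therefore define the \emph{leading term} of $a \neq 0$ as the finite sum
\begin{equation}
  \ell(a) \coloneqq \sum\nolimits_{k \,:\, \nu(\delta_k(a)) = v(a)} [\delta_k(a)] \in \Sh(E).
\end{equation}
It is non-zero because its summands lie in different tensor powers. With $v(0) \coloneqq \infty$, the map $v$ is a weight function on $H$. For $\gamma \in \Gamma$ and $v(a) \ge \gamma$ set $\ell_\gamma(a) \coloneqq \ell(a)$ if $v(a)=\gamma$, and $\ell_\gamma(a) \coloneqq 0$ otherwise. Then $\ell_\gamma$ is linear.

\begin{lemma} \label{lemma:multiplicative}
  The map $v$ is a valuation, and for all non-zero $a,b \in H$ we have
  \begin{equation}
    \ell(ab) = \ell(a) \shuffle \ell(b), \qquad \ell(a^*) = \ell(a)^*, \qquad \ell(1) = 1.
  \end{equation}
\end{lemma}
\begin{proof}
  The last two identities hold because $\delta_k$ and $\nu$ respect the involution, and because $\delta_k(1)=0$ for $k \ge 1$.

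  For $X \subseteq \{1,\dots,k\}$ let $\delta_X(a) \in H^{\otimes k}$ be obtained by placing $\delta_{|X|}(a)$ in the positions $X$ and $1$ in all other positions. Expanding $\id = \pi + \varepsilon(\,\cdot\,)1$ in each position gives $\Delta^{(k)}(a) = \sum_X \delta_X(a)$. As $\Delta^{(k)}$ is multiplicative, $\pi(1)=0$, and $I$ is an ideal, it follows that
  \begin{equation} \label{eq:quasishuffle}
    \delta_k(ab) = \sum\nolimits_{X \cup Y = \{1,\dots,k\}} \delta_X(a)\,\delta_Y(b).
  \end{equation}
  Write $\delta_{|X|}(a)$ and $\delta_{|Y|}(b)$ as sums of elementary tensors of weights at least $v(a)$ and $v(b)$, respectively, and set $\gamma \coloneqq v(a)+v(b)$. By \eqref{eq:squarezero}, every summand in \eqref{eq:quasishuffle} has weight at least $\gamma$, and its weight is greater than $\gamma$ if $X \cap Y \neq \emptyset$. The summands with $X \cap Y = \emptyset$ are precisely the interleavings. Hence $v(ab) \ge \gamma$ and $\ell_\gamma(ab) = \ell(a) \shuffle \ell(b)$. The right-hand side is non-zero because $\Sh(E)$ is a domain, so $v(ab) = \gamma$.
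\end{proof}

\begin{proposition} \label{proposition:construction}
  Every Nakayama $^*$-bialgebra $H$ is $^*$-orderable.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lemma:multiplicative}, $H$ is a domain and $\ell$ maps non-zero hermitian elements to the ordered domain $\Sh(E_\herm)$. Set
  \begin{equation*}
    P \coloneqq \{0\} \cup \{a \in H_\herm \setminus \{0\} \mid \ell(a) > 0\}.
  \end{equation*}
  Clearly $1 \in P$, $P \cup -P = H_\herm$ and $P \cap -P = \{0\}$. Let $a,b \in P$ and $c \in H$ be non-zero. For $\gamma \coloneqq \min\{v(a),v(b)\}$ we have $\ell_\gamma(a+b) = \ell_\gamma(a)+\ell_\gamma(b) > 0$, so $a+b \in P$. Moreover,
  \begin{equation*}
    \ell(cac^*) = \ell(c) \shuffle \ell(c)^* \shuffle \ell(a) > 0
    \qquad\text{and}\qquad
    \ell(ab+ba) = 2\,\ell(a) \shuffle \ell(b) > 0. \qedhere
  \end{equation*}
\end{proof}

\subsection{Group algebras} \label{sec:groups}

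A torsion-free central series need not be well-ordered in either direction, so one cannot use induction along it. We use induction on the size of supports instead.

\begin{proposition} \label{proposition:groupalgebra}
  If $G$ has a torsion-free central series, then the bialgebra $\CC G$ is Nakayama.
\end{proposition}
\begin{proof}
  Let $J \neq \{0\}$ be an ideal generated by finitely many elements whose supports lie in a finite set $X \subseteq G$. We show by induction on $|X|$, for all such groups at once, that $J$ has a non-zero linear functional that is invariant under left and right multiplication by $G$. If $|X|=1$, then $J = \CC G$ and we take $\varepsilon$.

  Otherwise let $K' \subset K$ be the smallest of the jumps of the elements $s^{-1}t$ with $s \neq t$ in $X$. Then $X$ maps injectively to $G/K'$, but not to $G/K$. Both quotients inherit a torsion-free central series. The image of $J$ in $\CC[G/K']$ is non-zero, and an invariant functional on it can be pulled back to $J$. So we can assume $K' = \{1\}$. Then $K$ is central and torsion-free.

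  Let $\mathfrak b$ be the augmentation ideal of $\CC K$. We have $\bigcap_n \mathfrak b^n = \{0\}$. Indeed, for $f \in \CC K \setminus \{0\}$ there is a homomorphism $\varphi \colon K \to \QQ$ that is injective on the support of $f$. The algebra homomorphism $\CC K \to \CC[[t]]$ given by $g \mapsto \exp(\varphi(g)t)$ then maps $\mathfrak b$ into $t\,\CC[[t]]$ and does not annihilate $f$. As $\CC G$ is free over $\CC K$, also $\bigcap_n \mathfrak b^n \CC G = \{0\}$.

  So there is a largest $n \ge 0$ with $J \subseteq \mathfrak b^n \CC G$. Since $K$ is central,
  \begin{equation*}
    \mathfrak b^n \CC G \big/ \mathfrak b^{n+1} \CC G \cong (\mathfrak b^n / \mathfrak b^{n+1}) \otimes \CC[G/K]
  \end{equation*}
  as bimodules, where $G$ acts only on the second factor. Applying a suitable linear functional to the first factor yields a non-zero bimodule homomorphism $J \to \CC[G/K]$. It maps the generators of $J$ to elements supported in the image of $X$, which has fewer elements than $X$. The induction hypothesis for the image of $J$ completes the proof.
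\end{proof}

\subsection{The coradical filtration} \label{sec:coradical}

A pointed Hopf $^*$-algebra can be $^*$-orderable without being Nakayama: the augmentation ideal of $U(\mathfrak{sl}_2)$ equals its square. We will therefore apply Proposition~\ref{proposition:construction} to an associated graded bialgebra.

\begin{lemma} \label{lemma:permanence}
  Let $M$ and $M'$ be Nakayama modules over a group.
  \begin{enumerate}
    \item \label{item:permanence:tensor} $M \otimes M'$ with the diagonal action is Nakayama.
    \item \label{item:permanence:line} If $x \in M$ is a fixed vector, then $M/\CC x$ is Nakayama.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (\ref{item:permanence:tensor}), let $U \subseteq M \otimes M'$ be a non-zero finitely generated submodule, and let $U' \subseteq M'$ be the smallest subspace with $U \subseteq M \otimes U'$. This is a submodule. It is generated by the vectors $(\varphi \otimes \id)(u)$, where $\varphi$ is a linear functional on $M$ and $u$ is one of the generators of $U$, and these span a finite-dimensional space. So $U'$ has a non-zero invariant functional $\lambda$. The homomorphism $\id \otimes \lambda \colon U \to M$ is non-zero by minimality of $U'$.

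  For (\ref{item:permanence:line}), let $U/\CC x$ be a non-zero finitely generated submodule. Then $U$ is finitely generated and has a non-zero invariant functional $\lambda$. If $\lambda(x)=0$, then $\lambda$ descends to $U/\CC x$. Otherwise $U/\CC x$ is isomorphic to the submodule $\ker \lambda$ of $M$.
\end{proof}

For the rest of this subsection, $H$ is a pointed Hopf $^*$-algebra such that $G$ has a torsion-free central series and every $\Prim_g$ is a Nakayama $C_G(g)$-module. Set
\begin{equation}
  V_g \coloneqq \Prim_g / \CC(1-g) \qquad\text{and}\qquad V \coloneqq \bigoplus\nolimits_{g \in G} V_g .
\end{equation}
Conjugation makes $V$ a $G$-module with $s \cdot V_g = V_{sgs^{-1}}$. We write $u_g$ for the component of $u \in V$ in $V_g$.

\begin{lemma} \label{lemma:V}
  The $G$-module $V$ is Nakayama.
\end{lemma}
\begin{proof}
  Let $U \subseteq V$ be a non-zero finitely generated submodule, choose $g$ such that $U_g \coloneqq \{u_g \mid u \in U\}$ is non-zero, and set $Z \coloneqq C_G(g)$. We have $(s \cdot u)_g = s \cdot u_{s^{-1}gs}$, and for fixed $u$ this vanishes unless $s$ lies in one of finitely many cosets $Zs_0$. Hence $U_g$ is a finitely generated $Z$-submodule of $V_g$. By Lemma~\ref{lemma:permanence}~(\ref{item:permanence:line}) it has a non-zero $Z$-invariant functional $\lambda$. Define $\Phi \colon U \to \CC G$ by the finite sum
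  \begin{equation*}
    \Phi(u) \coloneqq \sum\nolimits_{sZ \in G/Z} \lambda\bigl((s^{-1} \cdot u)_g\bigr)\, sgs^{-1}.
  \end{equation*}
  This map is equivariant for the conjugation action on $\CC G$, and it is non-zero because the coefficient of $g$ in $\Phi(u)$ is $\lambda(u_g)$. Finally, $\CC G$ with the conjugation action is Nakayama, by Proposition~\ref{proposition:groupalgebra} and restriction along $s \mapsto s \otimes s^{-1}$.
\end{proof}

We use the following facts from \cite[Ch.~5]{montgomery}. The \emph{coradical filtration} is given by $H_0 = \CC G$ and
\begin{equation} \label{eq:coradical}
  H_{n-1} = \ker \bigl( H \xrightarrow{\ \Delta^{(n)}\ } H^{\otimes n} \longrightarrow (H/H_0)^{\otimes n} \bigr), \qquad n \ge 1.
\end{equation}
It is an exhaustive algebra and coalgebra filtration. By \eqref{eq:coradical} it is stable under the involution. So $B \coloneqq \bigoplus_{n \ge 0} B_n$ with $B_0 \coloneqq H_0$ and $B_n \coloneqq H_n/H_{n-1}$ is a graded $^*$-bialgebra, whose counit vanishes in positive degrees. The Taft--Wilson theorem \cite[Thm.~5.4.1]{montgomery} states that
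\begin{equation} \label{eq:taftwilson}
  V \otimes \CC G \to B_1, \qquad \bigl(x + \CC(1-g)\bigr) \otimes h \mapsto xh + H_0 \qquad (x \in \Prim_g,\ h \in G)
\end{equation}
is bijective.

\begin{proposition} \label{proposition:graded}
  The $^*$-bialgebra $B$ is Nakayama.
\end{proposition}
\begin{proof}
  Let $(s,t) \in G \times G$ act on $B_n$ by $b \mapsto sbt^{-1}$. The module $B_0$ is Nakayama by Proposition~\ref{proposition:groupalgebra}. As $s(xh)t^{-1} = (sxs^{-1})(sht^{-1})$, the map \eqref{eq:taftwilson} identifies $B_1$ with the tensor product of $V$, on which $(s,t)$ acts through $s$, and $B_0$. So $B_1$ is Nakayama by Lemmas~\ref{lemma:V} and~\ref{lemma:permanence}. For $n \ge 1$, the iterated coproduct induces an equivariant map $B_n \to B_1^{\otimes n}$, which is injective by \eqref{eq:coradical}. Hence all $B_n$ are Nakayama $G \times G$-modules.

  Now let $J \neq \{0\}$ be a finitely generated ideal of $B$, and let $n$ be maximal with $J \subseteq \bigoplus_{m \ge n} B_m$. The projection of $J$ to $B_n$ is a non-zero $G \times G$-submodule, generated by the projections of the generators of $J$. Composing this projection with a non-zero invariant functional gives a non-zero functional on $J$. It vanishes on $IJ + JI$, because the augmentation ideal $I$ of $B$ is spanned by the elements $g-1$ and the elements of positive degree.
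\end{proof}

\subsection{Proof of the main theorem} \label{sec:completion}

\begin{proof}[Completion of Proof of Theorem~\ref{theorem}]
  Let $H$ be compact. If $H$ is $^*$-orderable, then the valuation $v'$ from \eqref{eq:centered} fulfils condition (\ref{item:weights:weak}) of Lemma~\ref{lemma:weights}, so \eqref{eq:nakayama} holds. The converse is Proposition~\ref{proposition:construction}.

  Let $H$ be pointed and $^*$-orderable. By \eqref{eq:conjugation} and Lemma~\ref{lemma:weights}, every $\Prim_g$ is a Nakayama $C_G(g)$-module. The homomorphism $g \mapsto \chi(g)^{-1}g$ from Proposition~\ref{proposition:units} is injective on $G$, because $1$ is the only scalar that is grouplike. So $G$ has a torsion-free central series.

  Conversely, assume that a pointed $H$ fulfils these two conditions. By Propositions~\ref{proposition:graded} and~\ref{proposition:construction}, $B$ has a $^*$-ordering $P_B$. For $a \in H \setminus \{0\}$ let $\bar a \in B_n$ be its class, where $n$ is minimal with $a \in H_n$. As $B$ is a domain, so is $H$, and $\overline{ab} = \bar a \bar b$. Set
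  \begin{equation*}
    P \coloneqq \{0\} \cup \{a \in H_\herm \setminus \{0\} \mid \bar a \in P_B\}.
  \end{equation*}
  Let $a,b \in P$ be non-zero. Then $\bar a + \bar b \neq 0$, so $\overline{a+b}$ is one of $\bar a$, $\bar b$ and $\bar a + \bar b$. Moreover, $\bar a \bar b + \bar b \bar a \neq 0$ by \eqref{eq:natural:commutator}, so this is the class of $ab+ba$. Thus $a+b$ and $ab+ba$ lie in $P$. The remaining axioms of a $^*$-ordering are clear.
\end{proof}

Every cocommutative complex Hopf algebra is pointed and of the form $U(L) \mathbin{\#} \CC G$ with $L = \Prim_1$, see \cite[Sec.~5.6]{montgomery}. For $x \in \Prim_g$, cocommutativity gives $x \otimes (1-g) = (1-g) \otimes x$. So for $g \neq 1$ the module $\Prim_g = \CC(1-g)$ is trivial, and we obtain:

\begin{corollary} \label{corollary:cocommutative}
  A cocommutative Hopf $^*$-algebra $U(L) \mathbin{\#} \CC G$ is $^*$-orderable if and only if $G$ has a torsion-free central series and $L$ is a Nakayama $G$-module.
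\end{corollary}

The case $L = \{0\}$, together with Lemma~\ref{lemma:levels}, solves the problem from \cite{ckm}:

\begin{corollary} \label{corollary:groups}
  For every group $G$ the following are equivalent:
  \begin{enumerate}
    \item $\CC G$ with the involution $g^* = g^{-1}$ is $^*$-orderable.
    \item $G$ has a torsion-free central series.
    \item $N/[G,N]$ is infinite whenever $N \neq \{1\}$ is the normal closure of a finite subset of $G$.
  \end{enumerate}
\end{corollary}

The third condition passes to subdirect products, because $N$ has a non-trivial image in one of the factors. So every group $G$ has a smallest normal subgroup $R$ such that $G/R$ has a torsion-free central series. It determines the elements of $\CC G$ that vanish in all $^*$-orderable quotients:

\begin{corollary}
  For every group $G$, the intersection of all $^*$-ideals of $\CC G$ with $^*$-orderable quotient is the kernel of $\CC G \to \CC[G/(R \cap [G,G])]$.
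\end{corollary}
\begin{proof}
  Let $q$ be the projection onto a $^*$-orderable quotient. By Proposition~\ref{proposition:units} there is a homomorphism $\chi \colon G \to \CC^\times$ such that $g \mapsto \chi(g)^{-1}q(g)$ is trivial on $R$. Hence $q(g)=1$ for $g \in R \cap [G,G]$.

  Conversely, every unitary character $\chi$ of $G$ defines a $^*$-homomorphism $g \mapsto \chi(g)\,gR$ onto the $^*$-orderable $^*$-algebra $\CC[G/R]$. Assume that all of them annihilate $f \in \CC G$. The Fourier transform on $\CC[G/[G,G]]$ is injective, so the coefficients of $f$ add up to zero on the intersection of any coset of $R$ with any coset of $[G,G]$. The non-empty ones among these intersections are the cosets of $R \cap [G,G]$.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{A solvable group without nilpotent approximation} \label{sec:examples:solvable}

As the groups with $^*$-orderable group algebra form a quasivariety \cite{klep.moravec}, the first implication in \eqref{eq:ckm} extends to all groups obtained from torsion-free nilpotent ones by taking subgroups, products and ultraproducts. We show that Corollary~\ref{corollary:groups} goes beyond this class.

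Let $A \coloneqq \ZZ[s,s^{-1}]$, and let $N$ be the set $A \times A \times \ZZ$ with the group law
\begin{equation*}
  (f,g,m)(f',g',m') \coloneqq \bigl(f+f',\ g+g',\ m+m'+f(-1)g'(-1)\bigr).
\end{equation*}
The maps $\sigma(f,g,m) \coloneqq (sf,sg,m)$ and $\tau(f,g,m) \coloneqq (s^2f,g,m)$ are commuting automorphisms of $N$. The semidirect product $G \coloneqq N \rtimes \langle \sigma,\tau \rangle$ is solvable and generated by $\sigma$, $\tau$, $a \coloneqq (1,0,0)$ and $b \coloneqq (0,1,0)$. The element $c \coloneqq (0,0,1)$ commutes with these four generators, and
\begin{equation} \label{eq:relations}
  [\sigma,\tau] = [b,\tau] = 1, \qquad \tau a \tau^{-1} = \sigma^2 a \sigma^{-2}, \qquad [a,b] = c, \qquad [\sigma a \sigma^{-1}, b] = c^{-1}.
\end{equation}

\begin{proposition}
  The $^*$-algebra $\CC G$ is $^*$-orderable, but $G$ does not lie in the quasivariety generated by the torsion-free nilpotent groups.
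\end{proposition}
\begin{proof}
  The normal subgroups $N_n \coloneqq \{(f,g,m) \mid f,g \in (s-1)^nA\}$ have the intersection $\langle c \rangle$. In the series
  \begin{equation*}
    G \supset N_0 \supset N_1 \supset \dots \supset \langle c \rangle \supset \{1\}
  \end{equation*}
  all factors are central and isomorphic to $\ZZ^2$ or $\ZZ$. So Corollary~\ref{corollary:groups} applies.

  Now let $\sigma,\tau,a,b,c$ be elements of a torsion-free nilpotent group such that $c$ commutes with the other four and \eqref{eq:relations} holds. It suffices to show that $c=1$, because this implication fails in $G$. Set $a_n \coloneqq \sigma^n a \sigma^{-n}$. Conjugation by $\tau$ maps $a_n$ to $a_{n+2}$ and fixes $b$ and $c$, so $[a_n,b] = c^{(-1)^n}$ for all $n \in \ZZ$. By the identity $[xy,b] = x[y,b]x^{-1}[x,b]$, the map $\psi(x) \coloneqq [x,b]$ is a homomorphism from the group generated by the $a_n$ to $\langle c \rangle$. It fulfils $\psi(\sigma x \sigma^{-1}) = \psi(x)^{-1}$. For $x_0 \coloneqq a$ and $x_{k+1} \coloneqq [x_k,\sigma]$ we thus get $\psi(x_k) = c^{2^k}$. By nilpotency $x_k = 1$ for large $k$, and therefore $c=1$.
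\end{proof}

\subsection{Some classical groups and quantum groups}

\begin{example}
  If $G$ is polycyclic, then every jump of a torsion-free central series increases the Hirsch length, so the series is finite. Hence $\CC G$ is $^*$-orderable if and only if $G$ is torsion-free nilpotent.

  Next let $G$ be finitely generated, with abelianization of rank at most $1$. Then $N \coloneqq [G,G]$ is the normal closure of a finite set, and $N/[G,N]$ is a quotient of the finite group $\bigwedge^2(G/N)$. So $\CC G$ is $^*$-orderable only if $G$ is trivial or infinite cyclic. This excludes all non-trivial knot groups, as well as the orderable group $\langle a,t \mid tat^{-1} = a^2 \rangle$.
\end{example}

\begin{example}
  A finite-dimensional module over a group is Nakayama if and only if the group acts by unitriangular matrices in some basis. So if all $\Prim_g$ are finite-dimensional, then the second condition in Theorem~\ref{theorem}~(\ref{item:pointed}) says that the centralizers act unipotently. It fails for $U_q(\mathfrak{sl}_2)$ with $q^2 \neq 1$, where $KEK^{-1} = q^2E$.

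  In infinite dimension not even fixed vectors are necessary. Let the generator of $G = \ZZ$ act on the abelian Lie algebra $L = \CC[s,s^{-1}]$ by multiplication with $s$. The order of vanishing at $s=1$ is a weight function as in Lemma~\ref{lemma:weights}~(\ref{item:weights:weak}). So $U(L) \mathbin{\#} \CC G$ is $^*$-orderable for each of its Hopf $^*$-structures.
\end{example}

\begin{example}
  A compact Hopf $^*$-algebra with $\bigcap_n I^n = \{0\}$ is $^*$-orderable, because $J = IJ+JI$ implies $J \subseteq I^n$ for all $n$. On the other hand, the generators $\alpha,\gamma$ of the Hopf $^*$-algebra of $SU_q(2)$, $0<q<1$, fulfil $\alpha\gamma = q\gamma\alpha$ and $\varepsilon(\alpha)=1$. Hence
  \begin{equation*}
    (1-q)\gamma = q\gamma(\alpha-1) - (\alpha-1)\gamma,
  \end{equation*}
  so the ideal generated by $\gamma$ violates \eqref{eq:nakayama}, and this $^*$-algebra is not $^*$-orderable.
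\end{example}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ckm}
J.~Cimpri\v{c}, M.~Kochetov, M.~Marshall:
\emph{Orderings and $*$-orderings on cocommutative Hopf algebras}.
Algebr.\ Represent.\ Theory \textbf{10} (2007).

\bibitem{craven.smith}
T.~C.~Craven, T.~L.~Smith:
\emph{Ordered $*$-rings}.
J.~Algebra \textbf{238} (2001).

\bibitem{dijkhuizen.koornwinder}
M.~S.~Dijkhuizen, T.~H.~Koornwinder:
\emph{CQG algebras: a direct algebraic approach to compact quantum groups}.
Lett.\ Math.\ Phys.\ \textbf{32} (1994).

\bibitem{ffs}
U.~Franz, A.~Freslon, A.~Skalski:
\emph{Connectedness and Gaussian parts for compact quantum groups}.
J.~Geom.\ Phys.\ \textbf{184} (2023).

\bibitem{hickin.phillips}
K.~K.~Hickin, R.~E.~Phillips:
\emph{On classes of groups defined by systems of subgroups}.
Arch.\ Math.\ \textbf{24} (1973).

\bibitem{hoffman}
M.~E.~Hoffman:
\emph{Quasi-shuffle products}.
J.~Algebraic Combin.\ \textbf{11} (2000).

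\bibitem{holland}
S.~S.~Holland, Jr.:
\emph{Strong orderings of $*$-fields}.
J.~Algebra \textbf{101} (1986).

\bibitem{klep}
I.~Klep:
\emph{On valuations, places and graded rings associated to $*$-orderings}.
Canad.\ Math.\ Bull.\ \textbf{50} (2007).

\bibitem{klep.moravec}
I.~Klep, P.~Moravec:
\emph{On $*$-orderable groups}.
J.~Pure Appl.\ Algebra \textbf{200} (2005).

\bibitem{kokorin.kopytov}
A.~I.~Kokorin, V.~M.~Kopytov:
\emph{Fully Ordered Groups}.
Wiley, 1974.

\bibitem{marshall}
M.~Marshall:
\emph{$*$-Orderings on a ring with involution}.
Comm.\ Algebra \textbf{28} (2000).

\bibitem{montgomery}
S.~Montgomery:
\emph{Hopf Algebras and Their Actions on Rings}.
CBMS Regional Conference Series in Mathematics \textbf{82}, Amer.\ Math.\ Soc., 1993.

\bibitem{newman.radford}
K.~Newman, D.~E.~Radford:
\emph{The cofree irreducible Hopf algebra on an algebra}.
Amer.\ J.~Math.\ \textbf{101} (1979).

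\end{thebibliography}
}

\end{document}
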